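\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lemma}[prop]{\sc Lemma}
\newtheorem{theorem}[prop]{\sc Theorem}
\newtheorem{cor}[prop]{\sc Corollary}
\def\proof{\noindent\textit{Proof.\ }}
\def\pbox{p_{\mathrm{box}}}
\def\pbrick{p_{\mathrm{brick}}}

\title{\textsc{Piercing Partitions of Boxes Have Growth Rate Two}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study partitions of a $d$-dimensional box into smaller boxes in which every axis-parallel line meets at least $k$ parts. A unit cube tiling of the torus of side $k$ has this property and has $k^d$ parts. Buci\'c, Lidick\'y, Long and Wagner asked how few parts are possible, and showed that $C^dk$ suffice for a constant $C$ a little below $4$. We prove that the right base is $2$. If the parts have to be products of intervals, then their least number satisfies
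$$
2^{d-1}k\le \pbrick(d,k)\le 2^{d+O(d^{3/4}\log d)}\,k
$$
uniformly in $k\ge 2$. For arbitrary parts and fixed $k\ge2$, the least number is $2^{d+O(\sqrt d\,(\log d)^{3/2})}$.
\end{abstract}

\section{Introduction}

Let $X=X_1\times\cdots\times X_d$ be a product of finite non-empty sets. A \textit{box} in $X$ is a set $K=K_1\times\cdots\times K_d$ with $\emptyset\neq K_i\subseteq X_i$. If the sets $X_i$ are linearly ordered and every factor $K_i$ is an interval, then $K$ is a \textit{brick}. A \textit{line in direction $i$} is obtained by fixing all the coordinates except the $i$-th. A partition of $X$ into boxes is \textit{$k$-piercing} if every line meets at least $k$ of its members.

For $k\ge 2$, let $\pbox(d,k)$ be the least size of a $k$-piercing partition into boxes, and let $\pbrick(d,k)$ be the least size of one into bricks. The sizes of the sets $X_i$ are not restricted. Clearly $\pbox\le\pbrick$. The following problem comes from Buci\'c, Lidick\'y, Long and Wagner \cite{BLLW}:
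\begin{quotation}
Determine the order of growth of $\pbox(d,k)$ and $\pbrick(d,k)$.
\end{quotation}

Their upper and lower bounds differ by a factor exponential in $d$. For bricks we remove this gap for all $k$ at once (Theorem \ref{brick}):
$$
\pbrick(d,k)=(2+o(1))^d\,k\qquad (d\to\infty).
$$
For boxes it follows that $\pbox(d,k)=(2+o(1))^d$ whenever $k=2^{o(d)}$, and a variant of the construction gives a smaller error term (Theorem \ref{box}). Thus, on the exponential scale, requiring a thousand parts on every line costs no more than requiring two. For general boxes and $k$ exponentially large in $d$ we obtain only upper bounds; see Section \ref{remarks}.

\section{Piercing partitions}

A partition is $2$-piercing exactly when its members are \textit{proper}, that is, when $K_i\ne X_i$ for every member $K$ and every $i$. Answering a question of Kearnes and Kiss \cite{KK}, Alon, Bohman, Holzman and Kleitman \cite{ABHK} proved that such a partition has at least $2^d$ members. The partitions attaining this bound are, combinatorially, the unit cube tilings of the torus of side $2$; see \cite{GKP,KP}.

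Przes{\l}awski \cite{P} studied the counterpart for larger tori. He considered partitions satisfying Keller's condition with respect to families of independent partitions of the sets $X_i$. If these partitions have $k$ parts each and the boxes are proper, then there are exactly $k^d$ boxes \cite[proof of Theorem 7]{P}. In that class, the number of parts on a line is the base of the exponential growth. Our question is what remains of this when Keller's condition is dropped.

Leader, Mili\'cevi\'c and Tan \cite{LMT} asked whether a partition of a box of odd size into proper boxes of odd size must have $3^d$ members. Every such partition is $3$-piercing. The authors of \cite{BLLW} showed that about $2.93^d$ members are enough, and then introduced the general piercing problem. They proved
$$
2^d+d2^{d-1}(k-2)\le \pbrick(d,k)\le 3.92^d\,k .
$$
For boxes they obtained a slightly smaller base in the upper bound, and the lower bound $e^{\Omega(\sqrt d)}k$. Holzman \cite{H} settled the planar case: $\pbox(2,k)=4k-4$. We know of no earlier construction with $(2+o(1))^d$ parts, even for $k=3$.

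\subsection{Laminations. Lower bounds}

To \textit{cut} a box in direction $i$ is to partition its $i$-th factor into two or more sets and leave the other factors unchanged. A partition obtained from $\{X\}$ by successive cuts of its members is a \textit{total lamination}; we borrow the term from \cite{AGKP}. All the partitions constructed in Section \ref{main} are of this kind.

Part (i) of the next proposition is the theorem of \cite{ABHK}. Part (ii) is from \cite{BLLW}, and we recall its short proof.

\begin{prop}\label{lower}
Let $k\ge2$, and let $\mathscr G$ be a $k$-piercing partition of $X$ into boxes.
\begin{itemize}
\item[\rm(i)] $|\mathscr G|\ge 2^d$.
\item[\rm(ii)] If $\mathscr G$ consists of bricks, then $|\mathscr G|\ge 2^d+d2^{d-1}(k-2)\ge 2^{d-1}k$.
\item[\rm(iii)] If $\mathscr G$ is a total lamination, then $|\mathscr G|\ge 2^{d-1}k$.
\end{itemize}
\end{prop}

\proof (ii) No factor of a member of $\mathscr G$ contains both ends of the corresponding $X_i$. Hence the $2^d$ corners of $X$ lie in distinct bricks. An edge of $X$ in direction $i$ meets at least $k-2$ bricks containing neither of its endpoints. The $i$-th factor of such a brick contains no end of $X_i$, and every other factor contains exactly one end. So the brick contains no corner and determines the edge. There are $d2^{d-1}$ edges.

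(iii) We prove a more general claim by induction on $|\mathscr G|$: if $J$ is a non-empty set of directions and every line with direction in $J$ meets at least $k$ members of a total lamination $\mathscr G$, then $|\mathscr G|\ge 2^{|J|-1}k$. This is clear for $|J|=1$. For $|J|\ge2$, let $j$ be the direction of the first cut. It divides $X$ into at least two slabs, each totally laminated and each satisfying the hypothesis for $J\setminus\{j\}$. If $j\notin J$, apply the induction hypothesis to one slab. If $j\in J$, apply it to two. $\square$

\subsection{Selectors}

From now on each $X_i$ is a half-open real interval, and factors of boxes are finite unions of half-open intervals. This lets us divide any factor into as many non-empty pieces as we need, and the pieces of an interval can be taken to be intervals. A finite partition of this kind yields a partition of a finite box: divide each $X_i$ at all the endpoints that occur, and replace each resulting interval by a point. The number of parts and the piercing property are preserved, and so are bricks and total laminations.

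We write $[d]=\{1,\ldots,d\}$. Suppose that every member $K$ of a finite partition $\mathscr G$ of $X$ into boxes is assigned a set $A(K)\subseteq[d]$ of \textit{active} directions. We call $\mathscr G$ a \textit{selector} if, for every $i$, every line in direction $i$ meets a member $K$ with $i\in A(K)$. The \textit{width} of the selector is $\max_K|A(K)|$.

Labelling boxes by the directions in which they will later be sliced, and cutting them into quadrants, are both used in \cite{BLLW}. We need these ideas in the following form.

\begin{lemma}\label{knockout}
A selector $\mathscr G$ of width at most $a$ can be refined by cuts to a $k$-piercing partition with at most $4^ak|\mathscr G|$ members. If $\mathscr G$ consists of bricks, then so does the refinement.
\end{lemma}

\proof Members with no active direction are left unchanged. Let $K\in\mathscr G$ and $A(K)=\{i_1,\ldots,i_m\}$, where $m\ge1$. We subdivide $K$ in $m-1$ rounds, and every piece carries one direction, its \textit{champion}. At the start the only piece is $K$, with champion $i_1$, and the directions $i_2,\ldots,i_m$ are \textit{waiting}.

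In each round we take the next waiting direction $j$. In a piece with champion $c$, we divide each of the factors $c$ and $j$ into a lower and an upper part. This gives four pieces. In the two pieces where both parts are lower or both are upper, the champion is $c$. In the other two it is $j$. After the last round there are $4^{m-1}$ pieces, and we cut each into $k$ slices in the direction of its champion.

Let $\ell$ be a line in direction $i$, and choose $K$ meeting $\ell$ with $i\in A(K)$. We claim that after each round $\ell$ meets a piece in which $i$ is waiting or is the champion. Consider such a piece before a round.
\begin{itemize}
\item If $i$ is neither $c$ nor $j$, then $\ell$ meets one of the four new pieces, and $i$ is still waiting.
\item If $i\in\{c,j\}$, then $\ell$ meets two of the new pieces, which differ only in the factor $i$. One of them has champion $i$.
\end{itemize}
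This proves the claim. After the last round no direction is waiting, so $\ell$ meets a piece with champion $i$. It then meets all $k$ slices of that piece. $\square$

\medskip
The partition $\{X\}$, with all directions active, is a selector. Therefore
\begin{equation}\label{trivial}
\pbrick(d,k)\le 4^dk .
\end{equation}
Our task is to construct a selector with $2^{d+o(d)}$ members and width $o(d)$.

\section{Main results}\label{main}

\begin{theorem}\label{brick}
There is an absolute constant $C$ such that for all $d\ge2$ and $k\ge2$,
$$
2^{d-1}k\le \pbrick(d,k)\le 2^{d+Cd^{3/4}\log d}\,k .
$$
The upper bound holds with a total lamination.
\end{theorem}

We shall describe a total lamination by a sequence of questions about a point $x\in X$. Each question concerns one coordinate and may depend on the earlier answers. Points giving the same answers form one member of the partition.

The idea is as follows. We first ask one binary question about each coordinate, which costs a factor $2^d$. Then we ask second questions, and an answer ``yes'' makes the direction active. Second questions are cheap as long as few answers are ``yes'', so we stop when too many have been received. If we stop before reaching the coordinate $i$, then many other coordinates lie in special intervals. On the other side of the first cut in direction $i$, this can be detected by inspecting a small sample of coordinates, and $i$ can be made active there. A fixed sample might miss all the relevant coordinates, so the sample is made to depend on the first answers.

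The samples come from one lemma. It is the standard probabilistic construction of a sampler (compare \cite{S}). Terms of a sequence are always counted with multiplicity.

\begin{lemma}\label{sample}
Let $r\le d$ and $t$ be positive integers, let $\Gamma$ be a finite set, and let $u>0$. Suppose that a binomial random variable with $r$ trials and success probability $r/d$ is smaller than $u$ with probability at most $\pi$. If
\begin{equation}\label{union}
d^{\,r}\,(|\Gamma|\,\pi)^t<1,
\end{equation}
then there are sequences $S_\gamma\in[d]^r$, $\gamma\in\Gamma$, with the following property. For every $Y\subseteq[d]$ with $|Y|\ge r$, fewer than $t$ of the sequences $S_\gamma$ have fewer than $u$ terms in $Y$.
\end{lemma}

\proof It suffices to consider sets $Y$ with exactly $r$ elements. Choose all the terms of all the sequences independently and uniformly from $[d]$. For a given $Y$ and $t$ given elements of $\Gamma$, the probability that each of the corresponding sequences has fewer than $u$ terms in $Y$ is at most $\pi^t$. There are at most $d^r$ choices of $Y$ and at most $|\Gamma|^t$ choices of the elements. By (\ref{union}), with positive probability none of these events occurs. $\square$

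\medskip
\noindent\textit{Proof of Theorem \ref{brick}.} The lower bound is Proposition \ref{lower}(ii). By (\ref{trivial}), we may assume in the upper bound that $d\ge256$. Put
$$
r=\lceil d^{3/4}\rceil,\qquad \mu=\frac{r^2}{d},\qquad g=\Bigl\lfloor\frac{\mu}{16}\Bigr\rfloor,\qquad
L=\Bigl\lceil\frac dg\Bigr\rceil,\qquad t=\Bigl\lceil\frac{17\,d\ln d}{r}\Bigr\rceil .
$$
Since $16\le\sqrt d\le\mu\le d$, we have $1\le g\le d$ and $g\ge\sqrt d/32$. Hence
\begin{equation}\label{sizes}
L=O(d^{1/2}),\qquad t=O(d^{1/4}\log d).
\end{equation}
Divide $[d]$ into non-empty groups $G_1,\ldots,G_g$, each with at most $L$ elements.

Apply Lemma \ref{sample} with $\Gamma=\{0,1\}^g$ and $u=\mu/2$. The binomial variable has mean $\mu$, so Chernoff's inequality allows $\pi=e^{-\mu/8}$. Condition (\ref{union}) holds because
$$
d^{\,r}\bigl(2^ge^{-\mu/8}\bigr)^t\le d^{\,r}e^{-\mu t/16}\le d^{\,r-17r/16}<1 .
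$$
We obtain a sequence $S_c\in[d]^r$ for every word $c\in\{0,1\}^g$. Call $c$ \textit{poor for} $Y$ if $S_c$ has fewer than $\mu/2$ terms in $Y$. If $|Y|\ge r$, then fewer than $t$ words are poor for $Y$.

For a binary word $w$, let $I(w)\subseteq[0,1)$ be the half-open dyadic interval of numbers whose binary expansion begins with $w$. For the empty word this is $[0,1)$. Let $\theta(w)$ be the left endpoint of $I(w)$. We take $X=[-1,1)^d$ and ask three series of questions about $x\in X$.

\medskip
\noindent\textit{Step 1.} For $m=1,\ldots,g$ in turn, suppose that bits $b_1,\ldots,b_{m-1}$ have been defined. For $j\in G_m$ put
$$
\varepsilon_j=\begin{cases}1&\text{if } x_j\ge\theta(b_1\ldots b_{m-1}),\\ 0&\text{otherwise,}\end{cases}
$$
and let $b_m$ be the sum modulo $2$ of these $\varepsilon_j$. This step cuts $X$ into $2^d$ bricks. The word $b=b(x)=b_1\ldots b_g$ is constant on each of them.

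\medskip
\noindent\textit{Step 2.} Call an index $j\in G_m$ \textit{matched} if $x_j\in I(b_1\ldots b_{m-1})$. We examine the groups in the reverse order $G_g,G_{g-1},\ldots,G_1$. In each examined group we find all the matched indices. After completing a group, we stop if at least $r$ matched indices have been found altogether. Let $Y=Y(x)$ be the set of matched indices found. Then $|Y|<r+L$.

These questions preserve bricks. Indeed, if $\varepsilon_j=0$, then $j$ is not matched and no cut is needed. If $\varepsilon_j=1$, then the $j$-th factor is $[\theta(w),1)$, where $w=b_1\ldots b_{m-1}$. It is the union of $I(w)$ and the possibly empty interval to the right of $I(w)$.

The set $Y$ determines which groups were examined, and hence all the answers. So each brick of Step 1 is cut into at most $(d+1)^{r+L}$ bricks.

\medskip
\noindent\textit{Step 3.} For $m=1,\ldots,g$, let
$$
J_m(b)=I(b_1\ldots b_{m-1}\bar b_m),\qquad\text{where }\bar b_m=1-b_m .
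$$
The $g+2$ intervals $[-1,0)$, $J_1(b),\ldots,J_g(b)$, $I(b)$ form a partition of $[-1,1)$. For each term $j$ of $S_b$ we ask which of them contains $x_j$. Each brick of Step 2 is thereby cut into at most $(g+2)^r$ bricks.

\medskip
Let $\mathscr G$ be the resulting total lamination. We have
\begin{equation}\label{count}
|\mathscr G|\le 2^d(d+1)^{r+L}(g+2)^r=2^{d+O(d^{3/4}\log d)} .
\end{equation}
In the brick containing $x$ we declare the following directions active:
\begin{itemize}
\item[$(\alpha)$] all the elements of $Y$;
\item[$(\beta)$] all the elements of $G_m$, if $|Y|\ge r$ and some word that is poor for $Y$ first differs from $b$ at position $m$;
\item[$(\gamma)$] all the elements of $G_m$, if at least $\mu/2$ terms $j$ of $S_b$ satisfy $x_j\in J_m(b)$.
\end{itemize}
These conditions depend only on the answers, so they do not depend on the choice of $x$ in the brick.

Rule $(\beta)$ applies to fewer than $t$ groups, since each poor word accounts for at most one position. Rule $(\gamma)$ applies to at most $r/(\mu/2)=2d/r$ groups, since the intervals $J_m(b)$ are disjoint. By (\ref{sizes}), the number of active directions in any brick is at most
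\begin{equation}\label{width}
r+L+\Bigl(t+\frac{2d}{r}\Bigr)L=O(d^{3/4}\log d).
\end{equation}

We now show that $\mathscr G$ is a selector. Let $\ell$ be a line in direction $i$, and let $i\in G_m$. The word $w=b_1\ldots b_{m-1}$ is computed from the coordinates in $G_1\cup\cdots\cup G_{m-1}$, so it is constant on $\ell$. Let $x$ and $x'$ be the points of $\ell$ with
$$
x_i=\theta(w),\qquad x'_i=-1 .
$$
Put $b=b(x)$, $c=b(x')$ and $Y=Y(x)$. We have $\varepsilon_i=1$ at $x$ and $\varepsilon_i=0$ at $x'$, while the other bits $\varepsilon_j$, $j\in G_m$, agree at the two points. Hence $b$ and $c$ first differ at position $m$. In particular,
\begin{equation}\label{sibling}
J_m(c)=I(b_1\ldots b_m).
\end{equation}

The index $i$ is matched at $x$. If $G_m$ is examined at $x$, then $i\in Y$, and $i$ is active at $x$ by $(\alpha)$. Suppose that $G_m$ is not examined. Then
$$
|Y|\ge r\qquad\text{and}\qquad Y\subseteq G_{m+1}\cup\cdots\cup G_g .
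$$
If $c$ is poor for $Y$, then $i$ is active at $x$ by $(\beta)$. Otherwise at least $\mu/2$ terms $j$ of $S_c$ belong to $Y$. Each such $j$ lies in a group $G_{n}$ with $n>m$ and is matched at $x$. Since $j\neq i$, equality (\ref{sibling}) gives
$$
x'_j=x_j\in I(b_1\ldots b_{n-1})\subseteq I(b_1\ldots b_m)=J_m(c).
$$
Thus $i$ is active at $x'$ by $(\gamma)$. In every case, $\ell$ meets a brick in which $i$ is active.

So $\mathscr G$ is a selector, with size bounded by (\ref{count}) and width bounded by (\ref{width}). Lemma \ref{knockout} completes the proof. $\square$

\medskip
When the factors need not be intervals, the first questions can be chosen independently of one another. We then know exactly how a change in one coordinate affects the answers, and the groups become unnecessary.

\begin{theorem}\label{box}
There is an absolute constant $C$ such that for all $d\ge2$ and $k\ge2$,
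$$
2^d\le\pbox(d,k)\le 2^{d+C\sqrt d\,(\log d)^{3/2}}\,k .
$$
The upper bound holds with a total lamination.
\end{theorem}

\proof The lower bound is Proposition \ref{lower}(i). Put $r=\lceil2\sqrt{d\ln d}\,\rceil$. By (\ref{trivial}) we may assume that $d$ is large enough for $r\le d$.

Let $\Gamma$ be a vector space over $\mathbb F_2$ with $d\le|\Gamma|<2d$, and choose distinct vectors $a_1,\ldots,a_d\in\Gamma$. Apply Lemma \ref{sample} with $t=r$ and $u=1$. We may take $\pi=d^{-4}$, since $(1-r/d)^r\le e^{-r^2/d}\le d^{-4}$. Then $d^{\,r}(|\Gamma|\pi)^r\le(2/d^2)^r<1$. We obtain sequences $S_\gamma\in[d]^r$ such that every $r$-element set $Y$ is missed entirely by fewer than $r$ of them.

Divide each $X_j$ into $2|\Gamma|$ intervals, labelled by the pairs in $\{0,1\}\times\Gamma$. Let $(\varepsilon_j,\gamma_j)$ be the label of the interval containing $x_j$. We ask the following questions.
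\begin{enumerate}
\item Find all the bits $\varepsilon_j$, and put $\sigma=\sum_j\varepsilon_ja_j$. (This is the syndrome familiar from Hamming codes.)
\item For $j=1,2,\ldots,d$ in turn, ask whether $\gamma_j=\sigma$, and stop after $r$ positive answers. Let $Y$ be the set of indices with a positive answer.
\item Find $\gamma_j$ for each term $j$ of $S_\sigma$.
\end{enumerate}
This gives a total lamination with at most $2^d(d+1)^r(2d)^r$ members. Declare a direction $i$ active in each of the following cases:
\begin{itemize}
\item[$(\alpha')$] $i\in Y$;
\item[$(\beta')$] $|Y|=r$ and $S_{\sigma+a_i}$ has no term in $Y$;
\item[$(\gamma')$] $\gamma_j=\sigma+a_i$ for some term $j$ of $S_\sigma$.
\end{itemize}
As the vectors $a_i$ are distinct, each rule makes at most $r$ directions active.

Let $\ell$ be a line in direction $i$. Let $\sigma$ be the syndrome of its points with $\varepsilon_i=1$. Choose $x\in\ell$ with $(\varepsilon_i,\gamma_i)=(1,\sigma)$, and $x'\in\ell$ with $\varepsilon_i=0$. The syndrome of $x'$ is $\sigma'=\sigma+a_i$.

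If the second series of questions reaches $i$ at $x$, then $(\alpha')$ applies at $x$. Otherwise the set $Y$ found at $x$ has $r$ elements, all smaller than $i$. If $S_{\sigma'}$ has no term in $Y$, then $(\beta')$ applies at $x$. If it has a term $j\in Y$, then $\gamma_j=\sigma=\sigma'+a_i$ at both points, so $(\gamma')$ applies at $x'$.

We have thus constructed a selector of width at most $3r$ with $2^{d+O(r\log d)}$ members. The theorem follows from Lemma \ref{knockout}. $\square$

\medskip
Together with Proposition \ref{lower}, the two theorems give the following.

\begin{cor}\label{rate}
For every fixed $k\ge2$,
$$
\lim_{d\to\infty}\pbox(d,k)^{1/d}=\lim_{d\to\infty}\pbrick(d,k)^{1/d}=2 .
$$
The same holds if $k=k(d)=2^{o(d)}$. Moreover, the least size of a $k$-piercing total lamination, into boxes or into bricks, is $2^{d+o(d)}k$ uniformly in $k\ge2$.
\end{cor}

\section{Concluding remarks}\label{remarks}

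\textbf{1}. We have not determined $\pbox(d,k)$ when $k$ is exponentially large in $d$. The best lower bound for the coefficient of $k$ known to us is still $e^{\Omega(\sqrt d)}$ from \cite{BLLW}. By Proposition \ref{lower}, a partition with substantially fewer than $2^dk$ members could be neither a partition into bricks nor a total lamination.

For fixed $d$ and large $k$, a direct construction gives the same coefficient of $k$ as the lower bound for bricks:
$$
\pbox(d,k)\le d2^{d-1}k+2^{d(d-1)} .
$$
Take $X_i=\{0,1\}^{[d]\setminus\{i\}}\times[k]$, and write $x_{ij}$ for the bits of $x_i$. For $i<j$, say that $i$ beats $j$ if $x_{ij}=x_{ji}$, and that $j$ beats $i$ otherwise. Let $W_i$ be the set of points at which $i$ beats all the other indices. The sets $W_i$ are disjoint, and every line in direction $i$ meets $W_i$. Each $W_i$ is a disjoint union of $2^{d-1}$ boxes, one for each choice of the bits of $x_i$. Cut each of these boxes into $k$ slices in direction $i$. Partition the rest of $X$ according to the values of all $d(d-1)$ bits.

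\medskip
\noindent\textbf{2}. The problem of \cite{LMT} on boxes of odd size also remains open, in the sense that we do not know whether $(2+o(1))^d$ parts suffice. Corollary \ref{rate} shows that the $3$-piercing property alone cannot yield a lower bound with a base greater than $2$.

On the other hand, total laminations cannot improve the upper bound for that problem. Suppose that every $|X_i|$ is odd. Give a non-empty subset of $X_i$ weight $3$ if it is $X_i$, weight $2$ if its size is even, and weight $1$ otherwise. The weight of a box is the product of the weights of its factors. No cut decreases the total weight, so a total lamination into proper boxes of odd size has at least $3^d$ members.

\medskip
\noindent\textbf{3}. We have no reason to believe that the error terms are optimal. The next natural question is this:
\begin{quote}
Is $\pbrick(d,k)\le d^{O(1)}\,2^dk$?
\end{quote}

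\end{document}
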